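\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\spr}[2]{(\!(#1,#2)\!)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Low Mach number limit of the Navier--Stokes--Euler system]
{A short proof of the low Mach number limit for a two-phase flow model in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ni, Zhang and Zhang recently showed that small, well-prepared $H^3$ solutions of the compressible Navier--Stokes--Euler system stay within $O(\e)$ of an incompressible two-phase flow, in $H^2$ and for all time, where $\e$ is the Mach number. We give a short self-contained proof. In sound speed variables, one coercivity inequality yields the bounds for both systems and the error estimate. The pressure-corrected limit solves the compressible equations up to $O(\e)$ in $L^1(\R^+;H^2)$, so Gronwall's lemma concludes. We also show that one consequence stated in their theorem, the strong convergence of the rescaled densities to the pressures, is false under its hypotheses. We prove this convergence in the weak-$*$ sense under those hypotheses, and in the strong sense when the initial error is $o(\e)$.
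\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A cloud of particles carried by a viscous gas, as in a spray, can be described macroscopically by two fluids that exchange momentum through friction. We consider an isentropic Navier--Stokes phase $(\rho^\e,u^\e)$ and an isothermal Euler phase $(n^\e,\omega^\e)$ in $\R^3$, both at Mach number $\e\in(0,1)$:
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&\partial_t\rho^\e+\dv(\rho^\e u^\e)=0,\\
&\rho^\e(\partial_tu^\e+u^\e\cdot\nabla u^\e)+\e^{-2}\nabla P(\rho^\e)=\mathcal Lu^\e+n^\e(\omega^\e-u^\e),\\
&\partial_tn^\e+\dv(n^\e\omega^\e)=0,\\
&n^\e(\partial_t\omega^\e+\omega^\e\cdot\nabla\omega^\e)+\e^{-2}\nabla n^\e=n^\e(u^\e-\omega^\e).
\end{aligned}
\right.
\end{equation}
Here $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma\ge1$, and $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\dv$ with $\mu>0$ and $2\mu+\lambda>0$. As in \cite{LNZZ}, the friction coefficient and the densities at infinity are equal to one.

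\subsection{Related literature}
For $\e=1$, small global solutions were constructed by Choi \cite{Choi}. Their decay was studied by Wu, Zhang and Zou \cite{WZZ}, and a theory in critical spaces was developed by Li and Shou \cite{LS}.

For a single fluid, the comparison of a slightly compressible flow with a pressure-corrected incompressible one goes back at least to Klainerman and Majda \cite{KM}. Hagstrom and Lorenz \cite{HL} obtained all-time existence from the stability of approximate solutions. For the two-phase model, Hong and Jong \cite{HJ} treated the limit in the viscous phase alone.

The simultaneous limit in \eqref{NSE} is due to Li, Ni, Zhang and Zhang \cite{LNZZ}. Theorems \ref{T1}--\ref{T3} below are their results, and our purpose is to simplify the proofs. Their scheme has also been applied to the Euler--Vlasov--Fokker--Planck system \cite{LNZ}.

\subsection{The limiting system}
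Write
\[
\rho^\e=1+\e q^\e,\qquad n^\e=1+\e r^\e,\qquad Y^\e=(q^\e,u^\e,r^\e,\omega^\e),\qquad c=\sqrt{P'(1)}.
\]
As $\e\to0$, both densities tend to one and the singular terms remain gradients. This leads formally to
\begin{equation}\label{INC}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi_1=\mu\Delta u+\omega-u,&&\dv u=0,\\
&\partial_t\omega+\omega\cdot\nabla\omega+\nabla\pi_2=u-\omega,&&\dv\omega=0.
\end{aligned}
\right.
\end{equation}
The pressures are given in terms of the Riesz transforms by $\pi_1=\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j)$ and $\pi_2=\sum_{i,j}\mathcal R_i\mathcal R_j(\omega_i\omega_j)$. We put $U=(0,u,0,\omega)$ and denote the Leray projection by $\mathbb P$.

\subsection{Main results}
Let $\|\cdot\|_k$ be the norm of $H^k(\R^3)$. For $V=(a,v,b,w)$, with $a,b$ scalar functions and $v,w$ vector fields, and for $s=2,3$, set
\begin{align*}
D_s(V)^2&=\|\nabla V\|_{s-1}^2+\|\nabla v\|_s^2+\|v-w\|_s^2,\\
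\tn{V}_s^2&=\sup_{t\ge0}\|V(t)\|_s^2+\int_0^\infty D_s(V(t))^2\dd t.
\end{align*}
The constants in the following statements depend only on $A,\gamma,\mu,\lambda$.

\begin{thm}[Uniform bounds]\label{T1}
There is $\delta_0>0$ such that, whenever $\e\in(0,1)$ and $\|Y_0^\e\|_3\le\delta_0$, system \eqref{NSE} has a unique solution $Y^\e\in\mathcal C([0,\infty);H^3)$ with positive densities and initial value $Y_0^\e$. It satisfies $\tn{Y^\e}_3\le C\|Y_0^\e\|_3$.
\end{thm}

\begin{thm}[The incompressible flow]\label{T2}
There is $\delta_1>0$ such that, whenever $U_0=(0,u_0,0,\omega_0)$ satisfies $\dv u_0=\dv\omega_0=0$ and $\|U_0\|_3\le\delta_1$, system \eqref{INC} has a unique solution $U\in\mathcal C([0,\infty);H^3)$ with initial value $U_0$. It satisfies $\tn U_3\le C\|U_0\|_3$. If $N=\|U_0\|_3+\|U_0\|_{L^1}$ is also small enough, then
\begin{equation}\label{decay}
\|U(t)\|_3\le CN(1+t)^{-3/4},\qquad
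\|\nabla U(t)\|_2+\|(u-\omega)(t)\|_3\le CN(1+t)^{-5/4}.
\end{equation}
\end{thm}

The main theorem concerns the corrected error
\[
\tilde Y^\e=(\tilde q,\tilde u,\tilde r,\tilde\omega)
=\big(q^\e-\e c^{-2}\pi_1,\ u^\e-u,\ r^\e-\e\pi_2,\ \omega^\e-\omega\big).
\]

\begin{thm}[Global error estimate]\label{T3}
Let $Y^\e$ and $U$ be the solutions in Theorems \ref{T1} and \ref{T2}. For all $\e\in(0,1)$,
\begin{equation}\label{main}
\tn{\tilde Y^\e}_2\le C\big(\|\tilde Y^\e(0)\|_2+\e\big).
\end{equation}
In particular, if the data are well prepared, that is,
\begin{equation}\label{wp}
\|\tilde Y^\e(0)\|_2\le\e,
\end{equation}
then $\tn{\tilde Y^\e}_2^2\le C\e^2$ and
\begin{equation}\label{conv}
\sup_{t\ge0}\big(\|Y^\e-U\|_2+\|(I-\mathbb P)u^\e\|_2+\|(I-\mathbb P)\omega^\e\|_2\big)\le C\e.
\end{equation}
\end{thm}

This contains the error estimate of \cite[Theorem 1.3]{LNZZ}, with all its dissipation terms, and three of the five limits listed there. The other two assert that
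\begin{equation}\label{dens}
\e^{-2}(\rho^\e-1)\to c^{-2}\pi_1,\qquad \e^{-2}(n^\e-1)\to\pi_2
\end{equation}
strongly in $\mathcal C([0,\infty);H^2)\cap L^\infty(\R^+;L^\infty)$.

\begin{rem}
Under \eqref{wp} alone, the strong limits \eqref{dens} are false. Take $U_0=0$ and $Y_0^\e=(\e\varphi,0,\e\varphi,0)$, where $\varphi\in C_c^\infty(\R^3)$ is small and nonzero. All the hypotheses hold and $\pi_1=\pi_2=0$. However, both rescaled densities in \eqref{dens} equal $\varphi$ at $t=0$, for every $\e$.
\end{rem}

The correct statement is as follows.

\begin{prop}[Limits of the densities]\label{P4}
Fix $U$ as in Theorem \ref{T2}, and let $(Y^\e)$ be a family of solutions as in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] Under \eqref{wp}, the limits \eqref{dens} hold weakly-$*$ in $L^\infty(\R^+;H^2)$.
\item[(ii)] If $\|\tilde Y^\e(0)\|_2=o(\e)$, then $\tn{\tilde Y^\e}_2=o(\e)$. Hence \eqref{dens} holds in $H^2$ and in $L^\infty$, uniformly for $t\ge0$.
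\end{enumerate}
\end{prop}

\subsection{Strategy of the proofs}
The argument of \cite{LNZZ} uses density-dependent weights and commutators carrying a factor $\e^{-1}$. It makes separate zero-order, higher-order and interactive estimates, first for the solution and then for the error. The pressures require further bounds, one of them in $\dot H^{-1}$. We avoid these steps in two ways.

First, we use the sound speed variable of Makino, Ukai and Kawashima \cite{MUK}; see also Sideris, Thomases and Wang \cite{STW}. The singular terms then have constant coefficients and no weights are needed. The cross terms used in \cite{LNZZ}, which go back to \cite{MN,SK}, can be built into a fixed scalar product, as in the theory of hypocoercivity \cite{Vil}. One time-independent inequality, Lemma \ref{key}, then serves for both systems with $s=3$ and for the error with $s=2$.

Second, we keep the pressure corrector of \cite{LNZZ}, but measure its whole defect in $L^1(\R^+;H^2)$. Every term of the defect, including $\partial_t\pi_j$, is a product of two factors controlled by the dissipation. Gronwall's lemma then gives \eqref{main}, with no further smallness condition.

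\subsection{Outline of the paper}
Section 2 contains two calculus lemmas. The coercivity inequality and Theorem \ref{T1} are proved in Section 3. Section 4 treats the limiting system, and Section 5 proves Theorem \ref{T3} and Proposition \ref{P4}. The proof of Theorem \ref{T3} does not use Subsections \ref{ss:decay} and \ref{ss:dens}.

\section{Preliminaries}

\subsection{Notation}
The norm $\|\cdot\|_k$ comes from $\langle f,g\rangle_k=\sum_{|\alpha|\le k}\int\partial^\alpha f\cdot\partial^\alpha g\dd x$. We write $X\lesssim X'$ for $X\le CX'$ with $C$ independent of $\e$ and $t$, and $X\sim X'$ if this holds in both directions.

\subsection{Products and compositions}

\begin{lem}
For $f\in H^2$ in \eqref{prod} and $f\in H^3$ in \eqref{comm},
\begin{align}
\|fg\|_k&\lesssim\|\nabla f\|_1\|g\|_k,&&k=0,1,2,\label{prod}\\
\|\partial^\alpha(fg)-f\partial^\alpha g\|_0&\lesssim\|\nabla f\|_2\|g\|_{|\alpha|-1},&&1\le|\alpha|\le3.\label{comm}
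\end{align}
\end{lem}

\begin{proof}
Sobolev's inequalities give $\|f\|_{L^\infty}+\|\nabla f\|_{L^3}\lesssim\|\nabla f\|_1$ and $\|g\|_{L^6}\lesssim\|\nabla g\|_0$. Expand by the Leibniz rule. In \eqref{prod}, estimate the terms with $0$, $1$, $2$ derivatives on $f$ in $L^\infty\times L^2$, $L^3\times L^6$, $L^2\times L^\infty$, respectively. In \eqref{comm}, use the same pairs for $1$, $2$, $3$ derivatives on $f$.
\end{proof}

\begin{lem}\label{comp}
Let $\Phi$ be smooth near $0\in\R^2$, with $\Phi(0)=0$. If $\|z\|_3$ is small enough, independently of $\e\in(0,1)$, then $\e^{-1}\Phi(\e z)=\Phi'(0)z+\e h$, where
\[
\|h\|_0\lesssim\|z\|_0,\qquad \|\nabla h\|_k\lesssim\|\nabla z\|_k\quad(k=0,1,2).
\]
\end{lem}

\begin{proof}
We have $|h|\lesssim|z|^2$ and $\nabla h=f\nabla z$, with $f=\e^{-1}(\Phi'(\e z)-\Phi'(0))$. The pointwise bounds $|f|\lesssim|z|$, $|\nabla f|\lesssim|\nabla z|$ and $|\nabla^2f|\lesssim|\nabla^2z|+|\nabla z|^2$ give $\|f\|_2\lesssim1$. Now apply \eqref{prod}.
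\end{proof}

\section{Uniform regularity of the compressible model}

\subsection{Symmetric form}
Let $\theta=(\gamma-1)/2$, and take as unknown $V=(a,v,b,w)$, where
\[
a=\frac1\e\int_1^{\rho^\e}\frac{\sqrt{P'(y)}}{y}\dd y,\qquad v=u^\e,\qquad b=\frac1\e\log n^\e,\qquad w=\omega^\e.
\]
The map $(\e q^\e,\e r^\e)\mapsto(\e a,\e b)$ is a diffeomorphism with differential $\operatorname{diag}(c,1)$ at the origin. Apply Lemma \ref{comp} to this map and to its inverse. For functions that are small in $H^3$, we get
\begin{equation}\label{equiv}
\|V\|_3\sim\|Y^\e\|_3,\qquad D_3(V)\sim D_3(Y^\e),
\end{equation}
and
\begin{equation}\label{change}
V=(cq^\e,u^\e,r^\e,\omega^\e)+\e H,\qquad \tn H_2\lesssim\tn{(q^\e,0,r^\e,0)}_2.
\end{equation}
Since $\sqrt{P'(\rho^\e)}=c+\e\theta a$, system \eqref{NSE} becomes
\begin{equation}\label{sym}
\partial_tV+\A V+B(V,V)=\e G(V),
\end{equation}
where, with $V'=(a',v',b',w')$,
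\[
\A V=\begin{pmatrix}
\frac c\e\dv v\\[2pt]
\frac c\e\nabla a-\mathcal Lv+v-w\\[2pt]
\frac1\e\dv w\\[2pt]
\frac1\e\nabla b+w-v
\end{pmatrix},
\qquad
B(V,V')=\begin{pmatrix}
v\cdot\nabla a'+\theta a\dv v'\\[2pt]
v\cdot\nabla v'+\theta a\nabla a'\\[2pt]
w\cdot\nabla b'\\[2pt]
w\cdot\nabla w'
\end{pmatrix},
\]
and $G(V)=(0,g,0,0)$ with
\[
g=f_1\mathcal Lv+f_2(w-v),\qquad f_1=\frac1\e\Big(\frac1{\rho^\e}-1\Big),\qquad f_2=\frac1\e\Big(\frac{n^\e}{\rho^\e}-1\Big).
\]
Note that $B(V,V')=\sum_jB_j(V)\partial_jV'$, where the matrices $B_j(V)$ are symmetric, linear in $V$ and independent of $\e$. Each $f_i$ has the form $\e^{-1}\Phi(\e a,\e b)$. Thus \eqref{prod} and Lemma \ref{comp} give
\begin{align}
\|B(V,V')\|_k&\lesssim\|\nabla V\|_1\|\nabla V'\|_k&&(k=0,1,2),\label{B}\\
\|G(V)\|_2&\lesssim\|\nabla(a,b)\|_1D_3(V)&&(\|V\|_3\text{ small}).\label{G}
\end{align}

\subsection{A priori estimates}
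For $W=(a,v,b,w)$, put $KW=(-\dv v,\nabla a,-\dv w,\nabla b)$. This operator is symmetric and of first order. Hence, if $\eta>0$ is small,
\[
\spr W{W'}_s=\langle W,W'\rangle_s+\eta\e\langle W,KW'\rangle_{s-1}\qquad(s=2,3)
\]
is a scalar product on $H^s$, and $\spr WW_s\sim\|W\|_s^2$ uniformly in $\e\in(0,1)$.

\begin{lem}\label{key}
One can fix $\eta,\nu,C>0$, independent of $\e$, such that for $s=2,3$,
\begin{equation}\label{coerc}
\spr{\A W+B(V,W)}W_s\ge\nu D_s(W)^2-C\|\nabla V\|_2^2\|W\|_s^2
\end{equation}
for all $V\in H^3$ and all $W\in H^{s+1}$ with $\A W\in H^s$.
\end{lem}

\begin{proof}
Write $W=(a,v,b,w)$ and $d^2=\|\nabla v\|_s^2+\|v-w\|_s^2$. Then $\|\nabla w\|_{s-1}+\|\mathcal Lv\|_{s-1}\lesssim d$. The singular part of $\A$ is skew-symmetric, and $\|\dv v\|_s\le\|\nabla v\|_s$. Therefore
\[
\langle\A W,W\rangle_s=\mu\|\nabla v\|_s^2+(\mu+\lambda)\|\dv v\|_s^2+\|v-w\|_s^2\ge\min\{\mu,2\mu+\lambda,1\}\,d^2.
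\]
Moreover,
\begin{align*}
\e\langle\A W,KW\rangle_{s-1}
&=c\|\nabla a\|_{s-1}^2+\|\nabla b\|_{s-1}^2-c\|\dv v\|_{s-1}^2-\|\dv w\|_{s-1}^2\\
&\quad+\e\langle v-w-\mathcal Lv,\nabla a\rangle_{s-1}+\e\langle w-v,\nabla b\rangle_{s-1}\\
&\ge\tfrac c2\|\nabla a\|_{s-1}^2+\tfrac12\|\nabla b\|_{s-1}^2-Cd^2.
\end{align*}
Fixing $\eta$ small, we obtain $\spr{\A W}W_s\ge2\nu D_s(W)^2$ for some $\nu>0$.

By the symmetry of $B_j$, we have $\langle B(V,Z),Z\rangle_0=-\frac12\sum_j\langle B_j(\partial_jV)Z,Z\rangle_0$. Taking $Z=\partial^\alpha W$ and using \eqref{comm}, we get
\begin{equation}\label{top}
|\langle\partial^\alpha B(V,W),\partial^\alpha W\rangle_0|\lesssim\|\nabla V\|_2\|\nabla W\|_{s-1}^2,\qquad 1\le|\alpha|\le s.
\end{equation}
The term with $\alpha=0$ and the term containing $K$ are bounded by $C\|B(V,W)\|_{s-1}\|W\|_s$. With \eqref{B}, this gives
\[
|\spr{B(V,W)}W_s|\lesssim\|\nabla V\|_2D_s(W)\|W\|_s,
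\]
and Young's inequality yields \eqref{coerc}.
\end{proof}

The source term acts only on the viscous velocity. Moving one derivative from $g$ to $v$ and using \eqref{G}, we find
\begin{equation}\label{GV}
|\langle g,v\rangle_3|+|\langle g,\nabla a\rangle_2|\lesssim\|g\|_2\big(\|V\|_0+D_3(V)\big)\lesssim\|V\|_3D_3(V)^2.
\end{equation}
Combine this with \eqref{coerc} for $s=3$ and $W=V$. We obtain $\delta_*\in(0,1)$, independent of $\e$, such that every $V\in H^5$ with $\|V\|_3\le\delta_*$ satisfies
\begin{equation}\label{apriori}
\spr{\A V+B(V,V)-\e G(V)}V_3\ge\tfrac\nu2D_3(V)^2.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
We solve both systems at once by Friedrichs' method (see \cite[Chapter 4]{BCD}). Let $\mathcal P$ be either the identity or the projection $\mathcal P_\sigma(a,v,b,w)=(0,\mathbb Pv,0,\mathbb Pw)$, and consider
\begin{equation}\label{both}
\partial_tV+\mathcal P\big(\A V+B(V,V)-\e G(V)\big)=0,\qquad V(0)=V_0=\mathcal PV_0.
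\end{equation}
The range of $\mathcal P$ is invariant under $K$ in both cases, because $K\mathcal P_\sigma=0$.

\begin{prop}\label{exist}
If $\|V_0\|_3$ is small enough, independently of $\e$, then \eqref{both} has a unique solution $V\in\mathcal C([0,\infty);H^3)$, and $\tn V_3\lesssim\|V_0\|_3$.
\end{prop}

\begin{proof}
\emph{Existence.} Let $J_m$ be the Fourier projection onto $\{|\xi|\le m\}$. Replace $\mathcal P$ by $J_m\mathcal P$ and $V_0$ by $J_mV_0$. Then \eqref{both} is an ordinary differential equation with a Lipschitz vector field on the ball $\|V\|_3<\delta_*$ of $J_m\mathcal PL^2$. Its solution $V_m$ and $KV_m$ both lie in $J_m\mathcal PL^2$, so the projection disappears when we pair the equation with $V_m$. By \eqref{apriori},
\begin{equation}\label{lyap}
\ddt\spr{V_m}{V_m}_3+\nu D_3(V_m)^2\le0.
\end{equation}
For small $V_0$, the solution therefore stays in the ball of radius $\delta_*/2$, is global, and satisfies $\tn{V_m}_3\lesssim\|V_0\|_3$.

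For fixed $\e$, the equation bounds $\partial_tV_m$ in $L^2(\R^+;H^2)$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $H^2_{\rm loc}$, locally uniformly in time. This suffices to pass to the limit in the equation. The limit $V$ is weakly continuous in $H^3$ and inherits the bound on $\tn{V_m}_3$.

\emph{Continuity.} It remains to check that $\|V(t)\|_3$ is continuous. Let $Z^\tau=\chi_\tau*Z$ denote a standard mollification in $x$. Friedrichs' commutator bound states that
\[
\|B(V,Z)^\tau-B(V,Z^\tau)\|_0\lesssim\|\nabla V\|_{L^\infty}\|Z\|_0;
\]
it follows by integrating by parts in the convolution. Apply it to $Z=\partial^\alpha V$, $|\alpha|\le3$. The computations giving \eqref{top} and \eqref{GV} then show that $|\ddt\|V^\tau\|_3^2|\lesssim1+D_3(V)^2$, uniformly in $\tau$. Integrate in time and let $\tau\to0$.

\emph{Uniqueness.} Let $V'\in\mathcal C([0,T];H^3)$ be another solution. Put $Z=V-V'$ and $z=v-v'$. Since $V$ and $V'$ are Lipschitz in $x$,
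\[
|\langle B(V,Z)+B(Z,V'),Z\rangle_0|\le C_T\|Z\|_0^2.
\]
Also $g(V)-g(V')=f_1(V)\mathcal Lz+O\big(|Z|(1+|\nabla^2v'|)\big)$. Integrating by parts, and using $\nabla^2v'\in L^\infty(0,T;L^3)$ and $\|z\|_{L^6}\lesssim\|\nabla z\|_0$, we get
\[
|\langle g(V)-g(V'),z\rangle_0|\le C\|V\|_3\|\nabla z\|_0^2+C_T\|Z\|_0\big(\|Z\|_0+\|\nabla z\|_0\big).
\]
Since $\|V\|_3$ is small, $\langle\A Z,Z\rangle_0$ absorbs the terms in $\nabla z$. Hence $\ddt\|Z\|_0^2\le C_T\|Z\|_0^2$, and $Z=0$.
\end{proof}

Theorem \ref{T1} follows from the case $\mathcal P=I$ and \eqref{equiv}. For uniqueness, note that positive densities in $1+\mathcal C([0,T];H^3)$ take values in a compact subset of $(0,\infty)$. The change of variables therefore applies to any competing solution. \hfill$\square$

\section{Analysis of the limiting system}

\subsection{Global existence}
On the range of $\mathcal P_\sigma$ we have $G=0$, and \eqref{both} is exactly the Leray projection of \eqref{INC}. Proposition \ref{exist} thus proves Theorem \ref{T2}, apart from \eqref{decay}.

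\subsection{Time decay}\label{ss:decay}
We use Schonbek's Fourier splitting \cite{Sch}. By weak lower semicontinuity, it suffices to prove \eqref{decay} for the Friedrichs approximations, which we again call $U$. Let
\[
E=\|U\|_3^2,\qquad M(t)=N+\int_0^tE(t')\dd t'.
\]
Since $KU=0$, \eqref{lyap} reads $E'+\nu D_3(U)^2\le0$. The linear terms are dissipative at each frequency, and the nonlinear terms are in divergence form. Hence $|\widehat U(t,\xi)|\lesssim M(t)$ for $|\xi|\le1$, and so
\[
E\le C_1\big(M^2\varrho^3+\varrho^{-2}D_3(U)^2\big)\qquad(0<\varrho\le1).
\]
Choose $\varrho^2=T_0/(T_0+t)$ with $T_0=2C_1/\nu$. Then $((T_0+t)^2E)'\lesssim M^2(T_0+t)^{-1/2}$. As $M$ is nondecreasing, $E\lesssim M^2(1+t)^{-3/2}$, and thus $M\le N+CM^2$. For small $N$, continuity gives $M\le2N$. This proves the first bound in \eqref{decay}.

Next, $E_1=\sum_{1\le|\alpha|\le3}\|\partial^\alpha U\|_0^2$ satisfies $E_1'\lesssim E_1^{3/2}$ by \eqref{top}, and
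\[
\int_{t/2}^tE_1\dd t'\lesssim E(t/2)\lesssim N^2(1+t)^{-3/2}.
\]
In particular $\int_{t/2}^tE_1^{1/2}\dd t'\lesssim1$, so $E_1(t)\lesssim E_1(t')$ for $t/2\le t'\le t$. Averaging over $t'$ when $t\ge1$, and using $E_1\le E$ otherwise, we get $E_1\lesssim N^2(1+t)^{-5/2}$. Finally,
\[
(\partial_t+2)(u-\omega)=\mu\Delta u-J_m\mathbb P(u\cdot\nabla u-\omega\cdot\nabla\omega),
\]
and the right side is $O(E_1^{1/2})$ in $L^2$. Duhamel's formula gives $\|u-\omega\|_0\lesssim N(1+t)^{-5/4}$, which completes the proof of Theorem \ref{T2}. \hfill$\square$

\subsection{Pressure estimates}
Put $\Pi=(c^{-1}\pi_1,0,\pi_2,0)$, which belongs to $\mathcal C([0,\infty);H^3)$. Since $\e\A\Pi=(0,\nabla\pi_1,0,\nabla\pi_2)$, system \eqref{INC} can be written as
\begin{equation}\label{limit}
\partial_tU+\A(U+\e\Pi)+B(U,U)=0.
\end{equation}
The projected equations and \eqref{B} give $\|\partial_tU\|_2\lesssim D_3(U)$. The Riesz transforms are bounded on $H^2$, so \eqref{prod} gives $\|\partial\Pi\|_2\lesssim\|\nabla U\|_1\|\partial U\|_2$ for any first derivative $\partial$ in time or space. Together with $\|\Pi\|_2\lesssim\|U\|_2^2$, this yields
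\begin{equation}\label{press}
\|\partial_t\Pi\|_2\lesssim D_3(U)^2,\qquad\|\nabla\Pi\|_2\lesssim D_3(U),\qquad\tn\Pi_2\lesssim1.
\end{equation}

\section{The quantitative low Mach number limit}

Let $V$ be the solution of \eqref{sym} corresponding to $Y^\e$. By Proposition \ref{exist}, the function
\[
\Lambda=D_3(V)^2+D_3(U)^2\quad\text{satisfies}\quad\int_0^\infty\Lambda\dd t\lesssim1.
\]

\subsection{The error estimate}

\begin{lem}\label{stab}
Let $W\in\mathcal C([0,\infty);H^3)$ have its second component in $L^2_{\rm loc}([0,\infty);H^4)$, and suppose that
\begin{equation}\label{err}
\partial_tW+\A W+B(V,W)+B(W,U)=F.
\end{equation}
Then $\tn W_2\lesssim\|W(0)\|_2+\|F\|_{L^1(\R^+;H^2)}$.
\end{lem}

\begin{proof}
We may assume that the right side is finite. Then $\partial_tW\in L^1_{\rm loc}([0,\infty);H^2)$, and $E=\spr WW_2$ is locally absolutely continuous. By \eqref{B}, $\|B(W,U)\|_2\lesssim D_2(W)\Lambda^{1/2}$. Lemma \ref{key} with $s=2$ and Young's inequality therefore give
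\[
E'+\nu D_2(W)^2\le C\Lambda E+C\|F\|_2E^{1/2}.
\]
Gronwall's lemma bounds $\sup_tE^{1/2}$ as claimed. Integrating the inequality then bounds the dissipation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $W=V-U-\e\Pi$, and subtract \eqref{limit} from \eqref{sym}. We have
\[
B(V,V)-B(U,U)=B(V,W+\e\Pi)+B(W+\e\Pi,U),
\]
and $B(\Pi,U)=0$ because $\dv u=0$. So $W$ solves \eqref{err} with
\[
F=\e R,\qquad R=G(V)-\partial_t\Pi-B(V,\Pi).
\]
By \eqref{B}, \eqref{G} and \eqref{press}, $\|R\|_2\lesssim\Lambda$. Lemma \ref{stab} gives
\[
\tn W_2\lesssim\|W(0)\|_2+\e.
\]
By \eqref{change},
\begin{equation}\label{back}
W=(c\tilde q,\tilde u,\tilde r,\tilde\omega)+\e H,\qquad\tn H_2\lesssim1,
\end{equation}
and \eqref{main} follows. Finally, \eqref{conv} follows from \eqref{main} and \eqref{press}, since $(I-\mathbb P)u^\e=(I-\mathbb P)\tilde u$ and $(I-\mathbb P)\omega^\e=(I-\mathbb P)\tilde\omega$.
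\end{proof}

\subsection{Convergence of the densities}\label{ss:dens}

\begin{proof}[Proof of Proposition \ref{P4}]
The differences between the two sides of \eqref{dens} are $\tilde q/\e$ and $\tilde r/\e$. In both (i) and (ii), the preceding proof and \eqref{change} show that $\tn W_2$, $\tn{V-U}_2$ and $\tn H_2$ are $O(\e)$. By \eqref{back}, it suffices to study $W/\e$.

(i) In \eqref{err}, every term without a factor $\e^{-1}$ tends to zero in distributions. So the gradients of the first and third components of $W/\e$ tend to zero in distributions. These components are bounded in $L^\infty(\R^+;H^2)$. Any weak-$*$ limit point has zero gradient and therefore vanishes.

(ii) We add a second corrector, in the spirit of the expansions in \cite{KM}. Write $R=R_0+R_1$, where
\[
R_0=-\partial_t\Pi-B(U,\Pi),\qquad R_1=G(V)-B(V-U,\Pi).
\]
By \eqref{B}, \eqref{G} and \eqref{press}, $\|R_1\|_2\lesssim\|\nabla(V-U)\|_1\Lambda^{1/2}$, so $R_1=O(\e)$ in $L^1(\R^+;H^2)$. The term $R_0$ lies in the same space, does not depend on $\e$, and has zero velocity components.

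The set $\Delta C_c^\infty(\R^3)$ is dense in $H^2$, since the Fourier transform of a function orthogonal to it vanishes for $\xi\ne0$. Given $\sigma>0$, we can therefore choose $\phi_1,\phi_2\in C_c^\infty((0,\infty)\times\R^3)$ such that
\[
\|R_0-S\|_{L^1(\R^+;H^2)}\le\sigma,\qquad S=(c\Delta\phi_1,0,\Delta\phi_2,0).
\]
For $Z=(0,\nabla\phi_1,0,\nabla\phi_2)$ we have $\A Z=\e^{-1}S+Z'$, where $Z'$ is a test function independent of $\e$. Thus $W-\e^2Z$ solves \eqref{err} with
\[
F=\e(R_0-S)+\e R_1-\e^2\big(\partial_tZ+Z'+B(V,Z)+B(Z,U)\big).
\]
Lemma \ref{stab} gives $\tn W_2\le C\|W(0)\|_2+C\sigma\e+C_\sigma\e^2$. Here $\|W(0)\|_2=o(\e)$ and $\sigma$ is arbitrary, so $\tn W_2=o(\e)$. The convergence in $L^\infty$ follows from $H^2\hookrightarrow L^\infty$.
\end{proof}

\end{document}
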